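\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\J{\mathcal{J}}
\def\L{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}

\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{Torelli theorems for generalized logarithmic bundles\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vall\`es attached a Steiner bundle $E_d(Z)$ of rank $\rho=\binom{n+d-1}{n-1}$ on $\P^n$ to a finite set $Z\subset\P^{n\vee}$, and proved a Torelli theorem for $n=2$. We treat every $n$. Two sets with the same bundle agree, up to boundedly many points, outside a curve of degree at most $\rho$, and this bound on the degree is sharp. For general sets and $n\ge3$ we find the asymptotic number of points from which the bundle determines the set up to finitely many choices. It is $\binom{n+d}{n}+(\alpha_n+o(1))\rho$ as $d\to\infty$, where $(n-1)\alpha_n(1+\alpha_n)=1$.
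\end{abstract}
{\small Keywords: generalized logarithmic bundles, unstable hyperplanes, Kronecker modules.}

\section{Introduction}

Dolgachev and Kapranov \cite{DK} proved that sufficiently many hyperplanes of $\P^n=\P^n(\C)$ in linear general position are determined by their logarithmic bundle, unless the dual points lie on a rational normal curve. Their theorem was sharpened in \cite{V1}, extended to all arrangements in \cite{FMV} and reproved in \cite{LS}. These bundles have rank $n$. For each $d\ge1$ (written $r+1$ there), Vall\`es \cite{V2} attached to a finite set $Z\subset\P^{n\vee}$ a bundle $E_d(Z)$ of rank $\rho=\binom{n+d-1}{n-1}$, and obtained a Torelli theorem on the plane. In higher rank, \cite{A} and \cite{LS} recover a variety from a bundle of Schwarzenberger type. We know of no Torelli theorem for $E_d(Z)$ when $n\ge3$ and $d\ge2$.

\smallskip

After some background (section \ref{background}), we write the twisted ideal sheaf of $Z$ as a quotient of a bundle that depends only on $E_d(Z)$ (section \ref{first}). We then describe curves of degree $\rho$ that play the role of the rational normal curves (section \ref{second}). In section \ref{unstable} we determine the unstable hyperplanes of $E_d(Z)$.

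\smallskip

Section \ref{space} extends the theorem of \cite{V2} to every dimension (theorem \ref{main}). Let $\Bs(Z)$ be the base locus of the forms of degree $d+1$ that vanish on $Z$. In substance:

\smallskip

{\it Suppose that $E_d(Z)\simeq E_d(Z')$. All but at most $(d+1)^n$ points of $Z\setminus Z'$ lie on a curve of degree at most $\rho$. If $Z$ lies on one irreducible component of $\Bs(Z)$, there are two possibilities:\\
1) $Z=Z'$.\\
2) $Z$ and $Z'$ are linearly equivalent on an integral curve $X$ of degree at most $\rho$. If the degree is $\rho$, then $X$ is arithmetically Cohen--Macaulay and $E_d(Z)$ is a generalized Schwarzenberger bundle $E(X,\L)$.}

\smallskip

Degree $\rho$ occurs for all $n$ and $d$, and it is forced when $E_d(Z)$ is semistable and $Z$ is large. Examples show that smaller degrees also occur, and that the hypothesis on $\Bs(Z)$ cannot be dropped. So the plane statement does not carry over word for word.

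\smallskip

The last section concerns a general set of $\binom{n+d}{n}+m$ points. Put
$$\alpha_n=\frac12\Big(\sqrt{\frac{n+3}{n-1}}-1\Big),\qquad\text{so that}\qquad \frac1n<\alpha_n<\frac1{n-1}.$$
This number is known as the stability bound for Steiner bundles \cite{Br,Hu,CHS}. We show that it is also the Torelli threshold (theorem \ref{threshold}):

\smallskip

{\it Let $n\ge3$, $\varepsilon>0$ and $d\gg0$. If $m\le(\alpha_n-\varepsilon)\rho$, all general sets have the same bundle. If $m\ge(\alpha_n+\varepsilon)\rho$, the correspondence $Z\rightsquigarrow E_d(Z)$ is generically finite.}

\smallskip

Every hyperplane is unstable when $m<\rho/(n-1)$, so the threshold cannot be reached by the usual method of recovering $Z$ as the set of unstable hyperplanes. For $m\ge\rho/(n-1)+2n$ and any $d$, we prove that a general set is determined uniquely (proposition \ref{effective}). Between the threshold and this bound we obtain only finiteness, and uniqueness remains open.

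\section{Background}\label{background}

Let $n\ge2$ and $d\ge1$. We write $P=\P^{n\vee}$, $S$ for its coordinate ring, $V=S_1$, and $V_y$ for the space of linear forms vanishing at $y\in P$. The points of $\P^n$ are the lines of $V$, and $H_y\subset\P^n$ is the hyperplane given by $V_y$. We put $s=\dim S_d$, so that $\rho=s-\dim S_{d-1}$. The projections of the incidence variety onto $\P^n$ and $P$ are $p$ and $q$. Stability always means slope stability.

\begin{defi}
A (Kronecker) module $N$ is a pair of finite-dimensional vector spaces with a linear map $V\otimes N_0\to N_1$. We denote by $E(N)$ the cokernel of the induced map $N_1^*\otimes O_{\P^n}(-1)\to N_0^*\otimes O_{\P^n}$.
\end{defi}

When the latter map is injective, the Steiner sheaf $E(N)$ determines $N$, since the map is the kernel of the evaluation of the sections of $E(N)$. For two modules, $\Hom(A,N)$ and $\Ext^1(A,N)$ are the kernel and cokernel of
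\begin{equation}\label{homext}
\Hom(A_0,N_0)\oplus\Hom(A_1,N_1)\longrightarrow\Hom(V\otimes A_0,N_1).
\end{equation}
We write $\chi(A,N)$ for the difference of their dimensions. If $N$ has dimension $(a,b)$ with $a>b$, and $\alpha=b/(a-b)$, then
\begin{equation}\label{tits}
\chi(N,N)=(a-b)^2\big(1-(n-1)\alpha(1+\alpha)\big),
\end{equation}
which has the sign of $\alpha_n-\alpha$.

\begin{defi}
A finite set $Z\subset P$ is admissible if it lies on no hypersurface of degree $d$. We then write $|Z|=k=s+m$ and
$$M(Z)=\big(H^1(\J_Z(d-1)),H^1(\J_Z(d))\big),\qquad E_d(Z)=E(M(Z)).$$
\end{defi}

The module $M(Z)$ has dimension $(m+\rho,m)$. When $E_d(Z)$ is locally free, it is the bundle $[p_*q^*\J_Z(d)]^\vee(-1)$ of \cite{V2}. This is the case when $Z$ is in $d$-general position in the sense of that paper. We do not need this assumption.

The following known results are used only in section \ref{general}.

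\begin{thm}\label{known}
(a) \cite{K} An indecomposable module with $\chi(N,N)>0$ is determined up to isomorphism by its dimension.

(b) \cite[thm.~5.1]{CHS}, \cite[thm.~8.1]{Br} On a projective space of dimension $n$, the cokernel of a general map $O(-1)^b\to O^a$ is a stable bundle if $a-b\ge n$ and $b/(a-b)>\alpha_n$. The same holds if $b,a$ are consecutive terms of the sequence $0,1,n+1,\dots$ defined by $a_{j+1}=(n+1)a_j-a_{j-1}$.

(c) \cite[thm.~7.2.8]{HL} A stable torsion-free sheaf on $P$ remains stable on a general hypersurface of any sufficiently large degree.

(d) \cite[thm.~4.4.1]{HL} Let $F$ be a stable torsion-free sheaf on a smooth polarized variety. For $t\gg0$, all nonzero subsheaves $F'\subset F$ satisfy $h^0(F'(t))/\rk F'\le h^0(F(t))/\rk F$.
\end{thm}

\section{Elementary construction I}\label{first}

Let $Z$ be admissible and $M=M(Z)$. After a choice of homogeneous coordinates for each point, forms define functions on $Z$, and
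$$M_0=\C^Z/S_{d-1},\qquad M_1=\C^Z/S_d.$$
We write $\delta_z$ for the characteristic function of $z\in Z$ and for its class in $M_0$. If $\ell\in V$ vanishes at no point of $Z$, then $\ell:M_0\to M_1$ is onto, and
$$\iota_Z:S_d/\ell S_{d-1}\longrightarrow\ker(\ell:M_0\to M_1),\qquad f\longmapsto[f/\ell],$$
is an isomorphism. In particular $E_d(Z)$ has rank $\rho$ and determines $M$.

For every $y\in P$ the map $V_y\otimes M_0\to M_1$ is onto, because $\C^Z$ is spanned by $S_d$ and the $\delta_z$ with $z\ne y$. The kernels are therefore the fibres of a bundle
$$G=\ker\big(\Omega_P(1)\otimes M_0\to M_1\otimes O_P\big),$$
which depends only on $M$. If $\gamma=\sum x_i\otimes[u_i]\in G_y$, then $\sum x_iu_i$ is a form $f\in S_d$. The value $f(y)$ does not depend on the representatives $u_i\in\C^Z$. Setting $\pi_Z(\gamma)=f(y)$ defines a morphism $\pi_Z:G\to O_P(d)$. For $\ell\in V_y$ as above,
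\begin{equation}\label{value}
\pi_Z(\ell\otimes\iota_Zf)=f(y).
\end{equation}

\begin{pro}\label{image}
The image of $\pi_Z$ is $\J_Z(d)$.
\end{pro}
\begin{proof}
If $y\in Z$, then $f(y)=\sum x_i(y)u_i(y)=0$. So the image is contained in $\J_Z(d)$, with equality outside $Z$ by (\ref{value}).

Let $z\in Z$. Choose $f\in S_d$ with $f(z)\ne0$, and a local section $y\mapsto\ell_y\in V_y$ of $\Omega_P(1)$ such that $\ell_z$ vanishes at no other point of $Z$. The section $y\mapsto\ell_y\otimes[\ell_y(z)f/\ell_y]$ of $G$ is regular at $z$, and its image is $\ell_y(z)f(y)$. Differentiating $\ell_y(y)=0$ shows that $y\mapsto\ell_y(z)$ has differential $-\ell_z$ at $z$. Since $\ell_z$ can be a general element of $V_z$, these images generate the maximal ideal of $z$.
\end{proof}

\section{Elementary construction II}\label{second}

We call a subscheme $Y\subset P$ \emph{$d$-acyclic} if $H^i(\J_Y(d-1))=H^i(\J_Y(d))=0$ for all $i$. Two finite subsets of $Y$ are \emph{linearly equivalent} on $Y$ if their ideal sheaves in $Y$ are isomorphic.

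Let $\L$ be a sheaf of rank one on a curve $X\subset P$ with $h^1(\L(-1))=0$. The generalized Schwarzenberger sheaf $E(X,\L)$ of \cite[\S4]{V2} is the cokernel of $H^0(\L(-1))\otimes O_{\P^n}(-1)\to H^0(\L)\otimes O_{\P^n}$.

\begin{pro}\label{converse}
Let $Z,Z'$ be admissible and linearly equivalent on a $d$-acyclic scheme $Y$. Then $E_d(Z)\simeq E_d(Z')$. If $Y$ is a reduced curve, it has degree $\rho$, and $E_d(Z)\simeq E(Y,\L)$ with $\L=\mathcal{H}om(\J_{Z/Y}(d-1),\omega_Y)$.
\end{pro}
\begin{rem}\label{sharp}
Smooth connected $d$-acyclic curves exist for all $n$ and $d$. They are cut out by the maximal minors of a general $(d+1)\times(d+n-1)$ matrix of linear forms. Indeed, the Eagon--Northcott complex resolves their ideal sheaf by sums of $O(-d-1),\dots,O(-d-n+1)$. For $d=1$ these are the rational normal curves, and for $n=2$ they are plane curves of degree $d+1$.
\end{rem}
\begin{proof}
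We have $H^i(\J_Z(t))=H^i(\J_{Z/Y}(t))$ for $t=d-1,d$, so $M(Z)$ depends only on the sheaf $\J_{Z/Y}$. If $Y$ is a curve, its degree is $\chi(O_Y(d))-\chi(O_Y(d-1))=\rho$. Serre duality gives $H^0(\L)=M(Z)_0^*$ and $H^0(\L(-1))=M(Z)_1^*$, compatibly with multiplication. It also gives $H^1(\L(-1))=H^0(\J_Z(d))^*=0$.
\end{proof}

\section{Unstable hyperplanes}\label{unstable}

For a module $N$ and $y\in P$, put
$$U_y(N)=\{u\in N_0:\ V_y\,u=0\}=\Hom(E(N),O_{H_y}).$$
The hyperplane $H_y$ is \emph{unstable} if $U_y(N)\neq0$, and $W(E(N))\subset P$ is the set of such points $y$. Given a basis $x_1,\dots,x_n$ of $V_y$, let $\mathcal{S}_y$ be the cokernel of $(x_1,\dots,x_n):O_P(d-1)\to O_P(d)^n$. It is a bundle of rank $n-1$ outside $y$, and $h^0(\mathcal{S}_y)=(n-1)s+\rho$.

\begin{pro}\label{minors}
Let $Z$ be admissible. Then $Z\subset W(E_d(Z))$. For $y\notin Z$, the space $U_y(M(Z))$ is identified with the space of sections of $\mathcal{S}_y$ vanishing on $Z$. If $Z_1\subset Z$ is admissible, the restriction $M(Z)\to M(Z_1)$ induces the inclusion between these spaces of sections.
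\end{pro}
\begin{rem}
So $y\notin Z$ is unstable exactly when there are $f_i\in S_d$ such that the $2\times2$ minors of
$\left(\begin{smallmatrix}x_1&\cdots&x_n\\ f_1&\cdots&f_n\end{smallmatrix}\right)$
vanish on $Z$ and are not all zero. The case $n=2$ is \cite[prop.~6.1]{V2}, and the case $d=1$ is in \cite[\S2]{FMV}.
\end{rem}
\begin{proof}
For $z\in Z$ we have $\delta_z\in U_z(M(Z))$. This class is nonzero: if a form of degree $d-1$ induced $\delta_z$, its multiples by $V_z$ would vanish on $Z$.

Let $y\notin Z$. A class $[u]$ lies in $U_y(M(Z))$ if and only if each $x_iu$ is a form $f_i\in S_d$. The vector $(f_i)$ is then proportional to $(x_i)$ at each point of $Z$. Conversely, such a vector determines $u$ as the factor of proportionality. Finally $u\in S_{d-1}$ if and only if $(f_i)\in S_{d-1}\cdot(x_i)$. Restricting $u$ to $Z_1$ does not change the $f_i$.
\end{proof}

To treat general sets we use the stationarity argument of \AA dlandsvik, Nenashev and Blomenhofer--Casarotti (see \cite[\S3]{BC}), adapted to sheaves.

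Let $F$ be a torsion-free sheaf of rank $w$ on an irreducible variety $Y$. Let $\Lambda$ be a finite-dimensional space with a linear map to $H^0(F)$. For general points $y_1,\dots,y_t,y$, consider the elements of $\Lambda$ that vanish at $y_1,\dots,y_t$. Their values at $y$ form a subspace $F(y_1,\dots,y_t;y)$ of the fibre $F_y$. Its dimension $r_t$ is a nonincreasing function of $t\ge0$.

\begin{lem}\label{stat}
(a) If $r_t=r_{t+1}$, there is a unique saturated subsheaf $F'\subset F$ such that $F(y_1,\dots,y_t;y)=F'_y$ for general $(y_1,\dots,y_t,y)$.

(b) Suppose that $w>0$ and $\Lambda\subset H^0(F)$, and put $\nu=\dim\Lambda/w$. Suppose that $\dim(\Lambda\cap H^0(F'))\le\nu\rk F'$ for all subsheaves arising in (a). Then evaluation of $\Lambda$ at $t$ general points is injective for $t\ge\nu+w$ and surjective for $t\le\nu-w^2$.
\end{lem}
\begin{proof}
(a) Adding a general point to the list $y_1,\dots,y_t$ does not change the subspace. Neither does removing one of the $t+1$ points afterwards. We can thus replace the $y_i$ one at a time by other general points, so the subspace depends only on $y$.

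(b) Suppose that $r_t=r_{t+1}>0$, and let $\Lambda'=\Lambda\cap H^0(F')$. This space contains all elements of $\Lambda$ vanishing at $t$ general points. Hence each of $t+1$ general points imposes $r_t$ new conditions on $\Lambda'$, and $(t+1)r_t\le\dim\Lambda'\le\nu r_t$.

So from $t=\lfloor\nu\rfloor$ on, $r_t$ decreases strictly until it vanishes. In particular $r_{t_1}=0$ for $t_1=\lfloor\nu\rfloor+w$, which gives injectivity. Moreover $\sum_{t<t_1}(w-r_t)=w(t_1-\nu)\le w^2$. Therefore $r_t=w$ for $t<t_1-w^2$, which gives surjectivity.
\end{proof}

\begin{pro}\label{effective}
Let $Z$ be a general set of $k=s+m$ points, with $m\ge0$. If $m<\rho/(n-1)$, every hyperplane is unstable. If $m\ge\rho/(n-1)+2n$, then $W(E_d(Z))=Z$, and $Z$ is the only admissible set with this bundle.
\end{pro}
\begin{proof}
The first claim follows from $\dim U_y(M(Z))\ge m+\rho-nm$.

For the second, fix $y$ and take $F=\mathcal{S}_y$ and $\Lambda=H^0(F)$. The subsheaves in lemma \ref{stat}(a) are invariant under the stabilizer of $y$ in $\mathrm{GL}(V)$. This group is transitive on $P\setminus\{y\}$, and its isotropy groups act irreducibly on the fibres of $F$. So these subsheaves are $0$ or $F$. Since $\nu=s+\rho/(n-1)$, lemma \ref{stat}(b) shows that no nonzero section vanishes at $k-n$ general points.

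An irreducible subvariety of $P^k$ of codimension at most $n$ dominates a product of $k-n$ of the factors. Indeed, a transcendence basis chosen among the $nk$ affine coordinates omits at most $n$ of them. Hence the $k$-tuples in $P\setminus\{y\}$ on which some nonzero section vanishes form a set of codimension greater than $n$. As $y$ varies, these sets miss a general $k$-tuple.

Proposition \ref{minors} now gives $W(E_d(Z))=Z$. An admissible set with the same bundle has $k$ points and is contained in $W(E_d(Z))$, so it equals $Z$.
\end{proof}

\section{A ``Torelli type'' theorem on projective space}\label{space}

Let $Z,Z'$ be admissible with $E_d(Z)\simeq E_d(Z')$. They have the same cardinality $k$. We identify $M(Z)$ and $M(Z')$ with a single module $M$, so that $\pi_Z$ and $\pi_{Z'}$ are defined on the same bundle $G$. We give $\Bs(Z)$ its reduced structure. It is all of $P$ when $h^0(\J_Z(d+1))=0$.

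\begin{lem}\label{prop}
There is an invertible regular function $\lambda$ on $\Bs(Z)\setminus(Z\cup Z')$ such that $\pi_Z=\lambda\pi_{Z'}$ on this set.
\end{lem}
\begin{proof}
At a point $y$ of this set both maps are nonzero. So it suffices to show that $\pi_{Z'}(\gamma)=0$ implies $\pi_Z(\gamma)=0$ for $\gamma\in G_y$.

Write $\gamma=\sum x_i\otimes[u'_i]$, where the $x_i$ are a basis of $V_y$ and $u'_i\in\C^{Z'}$. The form $\sum x_iu_i'$ vanishes at $y$. After changing the $u'_i$ by elements of $S_{d-1}$, we may assume that it is zero. Then $\gamma=\sum_{b\in Z'}\ell_b\otimes\delta_b$ with $\ell_b\in V_y\cap V_b$.

Fix $b$, and represent $\delta_b\in U_b(M)$ by a function $u\in\C^Z$. Choose $\ell\in V_b$ with $\ell(y)\ne0$. Then $f=\ell_bu$ and $h=\ell u$ belong to $S_d$. The form $\ell f-\ell_bh$ has degree $d+1$ and vanishes on $Z$, hence at $y$. Therefore $\pi_Z(\ell_b\otimes\delta_b)=f(y)=0$.
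\end{proof}

\begin{pro}\label{key}
(a) Let $Y$ be a union of positive-dimensional components of $\Bs(Z)$. Then $\J_ZO_Y\simeq\J_{Z'}O_Y$, and $|Z\cap Y|=|Z'\cap Y|$.

(b) The components of $\Bs(Z)$ on which $\lambda$ is nonconstant are curves, of total degree at most $\rho$. They include every positive-dimensional component that meets $Z\setminus Z'$.
\end{pro}
\begin{proof}
(a) The two maps $G|_Y\to O_Y(d)$ differ by a unit on a dense open subset of the reduced scheme $Y$. So they have the same kernel, and isomorphic images. Apply proposition \ref{image} and compare Euler characteristics.

(b) Let $\ell\in V$ vanish at no point of $Z\cup Z'$. Consider the automorphism $\theta=\iota_Z^{-1}\iota_{Z'}$ of the space $S_d/\ell S_{d-1}$, which has dimension $\rho$. By (\ref{value}) and lemma \ref{prop},
\begin{equation}\label{eigen}
(\theta f)(y)=\lambda(y)f(y)\qquad\text{for all } y\in\Bs(Z)\cap\{\ell=0\}.
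\end{equation}
So evaluation at $y$ is an eigenvector of the transpose of $\theta$, with eigenvalue $\lambda(y)$. Thus $\lambda$ takes at most $\rho$ values on this hyperplane section.

Suppose that $\lambda$ were nonconstant on a component of dimension at least two. It would have $\rho+1$ fibres of positive dimension, and a general hyperplane would meet them all, which is impossible. So the components in question form a curve $X$, possibly empty.

The pairs of distinct points of $X$ with the same value of $\lambda$ form a set of dimension at most one. The hyperplanes containing such a pair then form a set of dimension at most $n-1$. Hence $\lambda$ is injective on a general hyperplane section of $X$, and $\deg X\le\rho$.

Finally, suppose that $\lambda$ is constant on a positive-dimensional component. Then $\pi_Z$ and $\pi_{Z'}$ have the same zeros on it, so it does not meet $Z\setminus Z'$.
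\end{proof}

\begin{thm}\label{main}
Let $n\ge2$ and $d\ge1$, and let $Z,Z'\subset\P^{n\vee}$ be admissible sets with $E_d(Z)\simeq E_d(Z')$.

(a) There is a reduced curve $X$ of degree at most $\rho$, possibly empty, on which $Z\cap X$ and $Z'\cap X$ are linearly equivalent, and such that every point of $Z\setminus Z'$ outside $X$ is isolated in $\Bs(Z)$. There are at most $(d+1)^n$ such points.

(b) If $Z$ lies on one irreducible component of $\Bs(Z)$, there are two possibilities:\\
1) $Z=Z'$.\\
2) This component is a curve $X$ of degree at most $\rho$, it contains $Z'$, and $Z$ and $Z'$ are linearly equivalent on it.

(c) In case 2), if $\deg X=\rho$, then $X$ is arithmetically Cohen--Macaulay and $d$-acyclic, and $E_d(Z)\simeq E(X,\L)$ for a sheaf $\L$ of rank one. The equality $\deg X=\rho$ holds whenever $E_d(Z)$ is a semistable bundle and $|Z|>1+(d-1)\rho(\rho-1)$.
\end{thm}
\begin{rem}
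Proposition \ref{converse} is a converse to (c), and by remark \ref{sharp} the bound $\rho$ is attained for all $n$ and $d$.

The hypothesis of (b) holds for $\dim S_{d+1}$ or more general points of any irreducible variety, since that variety then lies in $\Bs(Z)$. It also holds for all large sets in uniform position, meaning that subsets of equal cardinality have the same Hilbert function. To see this, put $D=(d+1)^n$. By B\'ezout's inequality, $\Bs(Z)$ has at most $D$ components, each of degree at most $D$ and thus cut out as a set by forms of degree $D$. If $k\ge D\dim S_D$, one component contains $\dim S_D$ points of $Z$. These points impose the same conditions on $S_D$ as $Z$ does, so the component contains $Z$.
\end{rem}
\begin{proof}
Part (a) follows from proposition \ref{key} and B\'ezout's inequality. In (b), the component has positive dimension, and it meets $Z\setminus Z'$ if $Z\ne Z'$. By proposition \ref{key} it is then a curve of degree at most $\rho$, it contains $k$ points of $Z'$, and the two sets are linearly equivalent on it.

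We prove (c). Let $\ell$ be general, $\overline S=S/(\ell)$ and $\Gamma=X\cap\{\ell=0\}$. Since $\lambda$ is injective on $\Gamma$, the eigenvectors in (\ref{eigen}) are independent. So $\overline S_d\to\C^\Gamma$ is onto.

Suppose that $\deg X=\rho$. Then $\overline S_d=\C^\Gamma$, and $\theta$ is multiplication by $\lambda$. Let $(f_y)_{y\in\Gamma}$ be the basis of characteristic functions. Let $K$ be the kernel of
$$\overline S_1\otimes\overline S_d\longrightarrow M_1,\qquad x\otimes f\longmapsto x\,\iota_Z(f)=[xf/\ell].$$
If $\overline I\subset\overline S_{d+1}$ denotes the image of $H^0(\J_Z(d+1))$, then $K$ is the preimage of $\overline I$ under multiplication. Define $K'$ in the same way from $Z'$, so that $K=(1\otimes\theta)K'$. Since $Z\cup Z'\subset X\subset\Bs(Z)$, we have
$$H^0(\J_Z(d+1))=H^0(\J_X(d+1))\subset H^0(\J_{Z'}(d+1)).$$
Hence $K\subset K'$, and $K=K'$ by dimension. So $K$ is stable under $1\otimes\theta$, and $K=\bigoplus_yK_y\otimes f_y$ for some subspaces $K_y\subset\overline S_1$.

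For $x,x'\in\overline S_1$ and $h\in\overline S_{d-1}$, the element $x\otimes x'h-x'\otimes xh$ lies in $K$. Its component in $K_y$ is $h(y)\big(x'(y)x-x(y)x'\big)$. So $K_y$ contains all linear forms vanishing at $y$, and $\overline I$ has codimension at most $\rho$ in $\overline S_{d+1}$. It is therefore the whole part of degree $d+1$ of the ideal of $\Gamma$ in $\overline S$.

This ideal is $(d+1)$-regular and is zero in degrees at most $d$, so it is generated by $\overline I$. Thus the ideal of $X$ maps onto it, and
$$\ell:H^1(\J_X(t-1))\to H^1(\J_X(t))$$
is injective for all $t$. The same holds on $H^2$ for $t\ge d$, because $\Gamma$ imposes independent conditions in these degrees. Serre vanishing gives $H^1(\J_X(t))=0$ for all $t$, and $H^2(\J_X(t))=0$ for $t\ge d-1$. For $t=d-1,d$ we also have $H^0(\J_X(t))=0$, as $Z$ is admissible, and $H^i(\J_X(t))=H^i(O_P(t))=0$ for $i\ge3$. So $X$ is arithmetically Cohen--Macaulay and $d$-acyclic, and proposition \ref{converse} gives $E_d(Z)\simeq E(X,\L)$.

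Now let $E_d(Z)$ be a semistable bundle, and put $e=\deg X$. The curve $X$ is nondegenerate, so $q^{-1}(X)$ is finite over $\P^n$. The map
$$E_d(Z)^\vee(-1)=p_*q^*\J_Z(d)\longrightarrow p_*q^*\J_{Z/X}(d)$$
is generically onto, since on a general fibre it is $\overline S_d\to\C^\Gamma$. Its source has slope $(\dim S_{d-1}-k)/\rho\ge(1-k)/\rho$. Its target is torsion-free of rank $e$, with first Chern class $\chi(\J_{Z/X}(d-1))\le(d-1)e+1-k$. Semistability gives $(k-1)(1/e-1/\rho)\le d-1$. If $e<\rho$, this forces $k\le1+(d-1)\rho(\rho-1)$.
\end{proof}

On the plane, theorem 6.4 of \cite{V2} becomes an equivalence.

\begin{cor}\label{plane}
Let $Z,Z'\subset\P^{2\vee}$ be admissible, with $h^0(\J_Z(d+1))\le1$. Then $E_d(Z)\simeq E_d(Z')$ if and only if $Z=Z'$ or the two sets are linearly equivalent on a curve of degree $d+1$.
\end{cor}
\begin{proof}
Curves of degree $d+1$ are $d$-acyclic, which gives one implication. For the other, use theorem \ref{main}(b) if $\Bs(Z)=P$. Otherwise $Z$ lies on a unique curve of degree $d+1$, which is reduced because $Z$ is admissible. Apply proposition \ref{key}(a) to this curve.
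\end{proof}

Three examples show the limits of these statements.

\begin{exa}
If $m=0$, then $E_d(Z)$ is trivial. Two general sets of $s$ points of the plane lie on no common curve of degree $d+1$, because $2s\ge\binom{d+3}{2}$. So a hypothesis excluding small sets, such as that of corollary \ref{plane}, is also needed in \cite[thm.~6.4]{V2}.
\end{exa}

\begin{exa}
The degree of $X$ can be smaller than the rank. Take $n=3$ and $d=2$, so that $\rho=6$, and let $X$ be a smooth elliptic quintic. It lies on no quadric, so $h^1(\J_X(2))=0$, while $h^1(\J_X(1))=1$. Let $Z\subset X$ have more than $30$ points. Then $M(Z)$ has a submodule $(\C,0)$, and the quotient depends only on $O_X(-Z)$. The submodule is a direct summand, since every linear form on $M(Z)_0$ is a morphism to $(\C,0)$. So all reduced divisors linearly equivalent to $Z$ have the same bundle. Yet $Z$ lies on no integral sextic, as such a curve meets $X$ in at most $30$ points.
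\end{exa}

\begin{exa}
No bound on $|Z|$ can replace the hypothesis of (b). Let $n\ge3$ and $d\ge2$, let $f,a\in S_d$ be general, and let $L$ be a general line. The scheme $Y=\{f=0\}\cup L$ is $d$-acyclic, because $\J_Y\simeq\J_L(-d)$. For a large general finite subset $C$ of $\{f=0\}$, put
$$Z=C\cup(L\cap\{a=0\}),\qquad Z'=C\cup(L\cap\{a+f=0\}).$$
These sets are admissible, and the function $(a+f)/a$ makes them linearly equivalent on $Y$. So $E_d(Z)\simeq E_d(Z')$, although $Z$ lies on no curve of degree at most $\rho$.
\end{exa}

\section{A ``Torelli type'' theorem for general points}\label{general}

In this section $n\ge3$ is fixed. We first show that above the threshold there are few morphisms $M(Z)\to M(Z')$ for $Z'\subset Z$. We then use lemma \ref{stat} to deduce that $Z$ cannot move while its bundle stays fixed.

We use the reflection functor $\sigma$ of \cite{BGP}. If $V\otimes N_0\to N_1$ is onto with kernel $K$, then $\sigma N=(K,N_0)$ is a module over $V^*$. This is an equivalence onto the modules $L$ over $V^*$ for which $L_0\to V\otimes L_1$ is injective. It commutes with the action of $\mathrm{GL}(V)$. It preserves $\Hom$ and $\chi$, hence also $\dim\Ext^1$.

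Call a module \emph{regular} if all its indecomposable summands $N$ satisfy $\chi(N,N)<0$. A regular module has no summand $(\C,0)$ or $(0,\C)$. So $\sigma$ and $\sigma^{-1}$ both apply to it, and they give regular modules.

For $c\in\{0,1,2\}$, put
$$a_{-1}=c,\quad a_0=1,\quad a_{j+1}=(n+1)a_j-a_{j-1},\qquad\mu_j=\frac{a_j}{a_{j+1}-a_j}\quad(j\ge0).$$
Then $\mu_0=1/(n-c)$ and $\mu_{j+1}=\psi(\mu_j)$, where $\psi(\mu)=(1+\mu)/(n+(n-1)\mu)$. On the positive reals, $\psi$ is increasing, it is smaller than $1/(n-1)$, and its only fixed point is $\alpha_n$. So $\mu_j$ increases to $\alpha_n$ for $c=0$. The two sequences for $c=1,2$ decrease to $\alpha_n$ and strictly interlace.

Start from a module of dimension $(1,c)$ with surjective structure map, over $V$ or $V^*$ according to the parity of $j$. Applying $\sigma^j$ gives a module $A^j$ over $V$ of dimension $(a_j,a_{j-1})$. For $N$ of dimension $(a,b)$,
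\begin{equation}\label{euler}
\chi(A^j,N)=a_ja-a_{j+1}b.
\end{equation}
Define a sheaf $F_j$ on $P$ as the cokernel of the natural map
\begin{equation}\label{res}
\big((A^j_0)^*\otimes O_P(-1)\big)\oplus\big((A^j_1)^*\otimes O_P\big)\longrightarrow(V\otimes A^j_0)^*\otimes O_P.
\end{equation}
It is also the cokernel of the map $O_P(-1)^{a_j}\to O_P^{a_{j+1}}$ given by $\sigma A^j$. This map is general. Indeed, the initial module has a dense orbit under changes of basis in its three spaces, and $\sigma$ preserves this property, because $N$ and $\sigma N$ are described by the same subspace $K\subset V\otimes N_0$.

The sheaf $F_j$ is torsion-free and stable, of rank $w_j=a_{j+1}-a_j$ and slope $\mu_j$. For $j\ge1$ this is theorem \ref{known}(b). The sheaf $F_0$ is the cokernel of a column of at least two independent linear forms. It is torsion-free and globally generated, with $c_1=1$ and no trivial quotient. So its nonzero torsion-free quotients have $c_1\ge1$, which gives stability. Comparing ranks shows that (\ref{res}) is injective.

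\begin{lem}\label{vanish}
Let $Y$ be $P$, or a smooth hypersurface on which $F_j$ is stable. Put $\rho_Y(t)=h^0(O_Y(t))-h^0(O_Y(t-1))$. Let $\Gamma\subset Y$ consist of $h^0(O_Y(t))+m$ general points, with $m\ge0$, and let
$$N=\big(H^1(\J_{\Gamma/Y}(t-1)),H^1(\J_{\Gamma/Y}(t))\big).$$
For $t\gg0$, we have $\Hom(A^j,N)=0$ if $m\ge\mu_j\rho_Y(t)+w_j$, and $\Ext^1(A^j,N)=0$ if $m\le\mu_j\rho_Y(t)-w_j^2$.
\end{lem}
\begin{proof}
For $t\gg0$, the only cohomology of $\J_{\Gamma/Y}(t-1)$ and $\J_{\Gamma/Y}(t)$ is $H^1$. The map (\ref{res}) remains injective after tensoring with $\J_{\Gamma/Y}(t)$, and on $H^1$ it induces (\ref{homext}). So the two groups in the statement are $H^0$ and $H^1$ of $F_j\otimes\J_{\Gamma/Y}(t)$. For $t\gg0$ these are the kernel and the cokernel of the evaluation of $H^0(F_j|_Y(t))$ on $\Gamma$. Moreover
$$h^0(F_j|_Y(t))/w_j=h^0(O_Y(t))+\mu_j\rho_Y(t).$$
Apply theorem \ref{known}(d) and lemma \ref{stat}(b).
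\end{proof}

For $g\in\mathrm{GL}(V)$, we write $gN$ for the module $N$ with its action twisted by $g$.

\begin{lem}\label{orth}
Let $c\in\{1,2\}$ and $j\ge1$. Suppose that $\Hom(A^j,\cdot)$ and $\Ext^1(A^{j-1},\cdot)$ vanish on both $N$ and $N'$. Then $\Hom(N,gN')=0$ for general $g\in\mathrm{GL}(V)$.
\end{lem}
\begin{proof}
By (\ref{euler}), a nonzero summand of $N$ or $N'$ of dimension $(a,b)$ satisfies $a>b$ and $\mu_j\le b/(a-b)\le\mu_{j-1}$. So both modules are regular, by (\ref{tits}). Put $L=\sigma^{-j}N$ and $L'=\sigma^{-j}N'$, and write $V$ again for the space acting on them.

Let $A$ be a module of dimension $(1,c)$ whose generator has annihilator $V''$ of codimension $c$. For any module $R$, the groups $\Hom(A,R)$ and $\Ext^1(A,R)$ are the kernel and cokernel of $R_0\to(V'')^*\otimes R_1$. The hypotheses therefore have two consequences.

First, since $\Hom(A^j,N')=0$, there is a subspace $V''\subset V$ of codimension $c$ that kills no nonzero element of $L'_0$. Second, write $\sigma L=(K,L_0)$. Since $\Ext^1(A^{j-1},N)=0$, there is a subspace $V'\subset V$ of dimension $c$ such that $K\to(V/V')\otimes L_0$ is onto. This means that $V'L_0=L_1$.

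After twisting $L'$ we may assume that $V=V'\oplus V''$. For $\tau\in\C$, consider the following linear equations on maps $\phi_i:L_i\to L'_i$:
$$\phi_1(xu)=x\phi_0(u)\quad(x\in V'),\qquad\tau\phi_1(xu)=x\phi_0(u)\quad(x\in V'').$$
For $\tau=0$ they force $\phi_0=0$, and then $\phi_1=0$. So they have only the zero solution for some $\tau\neq0$. For such $\tau$ they define $\Hom(L,gL')$ for some $g$. The vanishing of this space is an open condition on $g$.
\end{proof}

\begin{pro}\label{fewhom}
Let $\alpha_n<\beta\le1/(n-1)$. There are constants $C$ and $0<\eta<\beta$ such that the following holds for $d\gg0$. If $Z'\subset Z$ are general sets of $s+m'$ and $s+m$ points, with $(\beta-\eta)\rho\le m'\le m\le(\beta+\eta)\rho$, then
$$\dim\Hom(M(Z),M(Z'))\le Cd^{2n-3}.$$
\end{pro}
\begin{proof}
By semicontinuity it suffices to find one admissible pair satisfying the bound. We place the points on a chain of hypersurfaces, as in Hirschowitz's method \cite{Hi}.

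By interlacing, we can choose $c\in\{1,2\}$, $j\ge1$ and $\eta$ with
$$I=[\beta-2\eta,\beta+2\eta]\subset(\mu_j,\mu_{j-1}).$$
By theorem \ref{known}(c), there is a smooth hypersurface $Y$, of some degree $e$, on which $F_j$ and $F_{j-1}$ are stable. Choose $t_*>e$ with the following property. For $t\ge t_*$, the interval $\rho_Y(t)I$ contains an integer, and for every such integer the module of lemma \ref{vanish} satisfies the hypotheses of lemma \ref{orth}.

Put $t_i=d-ie$, and let $l$ be the first index with $t_l<t_*$. Then
$$s=\sum_{i<l}h^0(O_Y(t_i))+\dim S_{t_l},\qquad\rho=\sum_{i<l}\rho_Y(t_i)+O(1).$$
Choose integers $m_i\in\rho_Y(t_i)I$ for $i<l$, and raise them one unit at a time from their least to their greatest values. Their sum runs from $(\beta-2\eta)\rho+O(d)$ to $(\beta+2\eta)\rho+O(d)$. Since $n\ge3$, we have $d=o(\rho)$. So there are two such choices with $m'_i\le m_i$, $\sum m'_i=m'$ and $\sum m_i=m$.

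For $i<l$, take general nested subsets of $Y$ with $h^0(O_Y(t_i))+m'_i$ and $h^0(O_Y(t_i))+m_i$ points. Move them, together with $Y$, by a general $g_i\in\mathrm{GL}(V)$, and call the result $\Gamma'_i\subset\Gamma_i\subset Y_i$. Let $\Gamma'_l=\Gamma_l$ consist of $\dim S_{t_l}$ general points of $P$. Put $Z=\bigcup\Gamma_i$ and $Z'=\bigcup\Gamma'_i$.

Restricting successively to $Y_0,Y_1,\dots$ gives a filtration of $\J_Z(d)$ with quotients $\J_{\Gamma_i/Y_i}(t_i)$ for $i<l$, and $\J_{\Gamma_l}(t_l)$. These sheaves and their twists by $O(-1)$ have only $H^1$. So $Z$ is admissible, and $M(Z)$ is filtered with the corresponding modules $N^0,\dots,N^l$ as quotients. The same holds for $Z'$, with quotients $N'^0,\dots,N'^l$. Hence
$$\dim\Hom(M(Z),M(Z'))\le\sum_{i,i'}\dim\Hom(N^i,N'^{i'}).$$
The terms with $i\ne i'$ and $i,i'<l$ vanish by lemma \ref{orth}. There are $O(d)$ other terms, and all the modules involved have dimension $O(d^{n-2})$.
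\end{proof}

\begin{thm}\label{threshold}
Let $n\ge3$ and $\varepsilon>0$. There is an integer $d_0$ such that, for $d\ge d_0$, the following holds on a dense open subset of the space of sets of $k=\binom{n+d}{n}+m$ points of $\P^{n\vee}$.\\
1) If $0\le m\le(\alpha_n-\varepsilon)\rho$, the isomorphism class of $E_d(Z)$ does not depend on $Z$.\\
2) If $m\ge(\alpha_n+\varepsilon)\rho$, each isomorphism class arises from only finitely many $Z$.
\end{thm}
\begin{proof}
1) Take $c=0$ and $j$ with $\mu_j>\alpha_n-\varepsilon$. For $d\gg0$ and general $Z$, lemma \ref{vanish} gives $\Ext^1(A^j,M(Z))=0$. By (\ref{euler}), an indecomposable summand of $M(Z)$ of dimension $(a,b)$ then satisfies $a>b$ and $b/(a-b)\le\mu_j<\alpha_n$. By (\ref{tits}) and theorem \ref{known}(a), there are only finitely many possibilities for $M(Z)$. Each occurs on a constructible set, so one occurs on a dense open set.

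\smallskip

2) By proposition \ref{effective} we may assume that $m<\rho/(n-1)+2n$, and we may take $\varepsilon<1/(n-1)-\alpha_n$. Cover $[\alpha_n+\varepsilon,1/(n-1)]$ by finitely many intervals $(\beta-\eta/2,\beta+\eta/2)$, with $\beta$ and $\eta$ as in proposition \ref{fewhom}. For $d\gg0$, one of them contains $m/\rho$. Put $T=\lfloor\eta\rho/4\rfloor$. Since $T^2$ has order $d^{2n-2}$, $k=O(d^n)$ and $n\ge3$, we have for $d\gg0$
\begin{equation}\label{budget}
Cd^{2n-3}+nk<T^2.
\end{equation}

\emph{Step 1: morphisms as linear relations.} We work in the affine chart $x_0=1$, with coordinates $x_1,\dots,x_n$. Let $Z_1$ be a general set of $k-T$ points, and put
$$R=M(Z_1),\qquad\mathcal{H}=\Hom(S_{d-1},R_0)\oplus\Hom(S_d,R_1).$$
For a point $y$ and $u\in R_0$, let $\ev(y,u)\in\mathcal{H}$ be the pair of maps $f\mapsto f(y)u$ and $f\mapsto f(y)x_0u$. The condition $u\in U_y(R)$ reads
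\begin{equation}\label{eqU}
x_iu=x_i(y)\,x_0u\qquad(1\le i\le n).
\end{equation}
For any admissible set $Z$ in the chart, a morphism $M(Z)\to R$ is determined by the images $u_z$ of the $\delta_z$. The families that occur are exactly those with
\begin{equation}\label{relation}
u_z\in U_z(R)\ \text{ for all } z\in Z,\qquad\sum_{z\in Z}\ev(z,u_z)=0.
\end{equation}

For $z\in Z_1$, let $\Theta_z$ be the Zariski tangent space at $(z,\delta_z)$ of the scheme of pairs $(y,u)$ defined by (\ref{eqU}). It contains $U_z(R)$ with codimension at most $n$. Let $\Theta\subset\mathcal{H}$ be the sum of the images of the $\Theta_z$ under the differential of $\ev$.

\smallskip

\emph{Step 2: stationarity.} Over a dense open set, the spaces $U_y(R)$ form a vector bundle. Let $F$ be its dual and let $\Lambda=(\mathcal{H}/\Theta)^*$. Then $\ev$ induces a map $\Lambda\to H^0(F)$. With $r_t$ as in lemma \ref{stat}, the integers $q_t=\rk F-r_t$ are nondecreasing.

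Let $B^+$ be a general set of $3T$ points. The sum $\sum_{t<3T}q_t$ is the dimension of the cokernel of $\Lambda\to\bigoplus_{b\in B^+}F_b$. Dually, it is the dimension of the space of families $u_b\in U_b(R)$ with $\sum\ev(b,u_b)\in\Theta$. This space is a quotient of the kernel of
$$\bigoplus_{z\in Z_1}\Theta_z\oplus\bigoplus_{b\in B^+}U_b(R)\longrightarrow\mathcal{H}.$$
By (\ref{relation}), proposition \ref{fewhom} and (\ref{budget}),
$$\sum_{t<3T}q_t\le\dim\Hom(M(Z_1\cup B^+),R)+nk<T^2.$$
Thus $q_{2T}\le T-1$, and so $q_t=q_{t+1}$ for some $t$ with $T\le t<2T$. Let $F'$ be the subsheaf given by lemma \ref{stat}(a), and let $Q_y\subset U_y(R)$ be the annihilator of $F'_y$. For general $y$, this space has dimension at most $T-1$. It depends only on $Z_1$ and $y$.

Let $b_1,\dots,b_T$ be general points. By proposition \ref{minors}, the elements of $U_{b_1}(R)$ are sections of $\mathcal{S}_{b_1}$. We claim:
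\begin{quote}
$(*)$ Suppose that $u_i\in U_{b_i}(R)$ for $1\le i\le T$, that $\sum_i\ev(b_i,u_i)\in\Theta$, and that the section $u_1$ vanishes at $b_2,\dots,b_T$. Then $u_1=0$.
\end{quote}
Indeed, $u_1$ annihilates $F(b_2,\dots,b_T;b_1)$, which contains $F'_{b_1}$. So $u_1\in Q_{b_1}$. This space of sections has dimension at most $T-1$ and is independent of $b_2,\dots,b_T$. None of its nonzero elements vanishes at these $T-1$ general points, which proves the claim.

Condition $(*)$ is constructible in $(Z_1,b_1,\dots,b_T)$. So there is a dense open family $\mathcal{O}$ of sets $Z$ of $k$ points of the chart with two properties. Every subset of $Z$ with at least $s$ points is admissible, and $(*)$ holds for every way of writing $Z=Z_1\sqcup\{b_1,\dots,b_T\}$.

\smallskip

\emph{Step 3: no point can move.} Suppose that infinitely many members of $\mathcal{O}$ have their module isomorphic to a given module $N$. The ordered members of $\mathcal{O}$ together with an isomorphism onto $N$ form a variety, which then has infinite image in $P^k$. So there are a holomorphic arc $Z_\tau=\{z(\tau)\}$ through some $Z\in\mathcal{O}$, and isomorphisms $\phi_\tau:M(Z_\tau)\to M(Z)$ holomorphic in $\tau$, such that $\phi_0=\mathrm{id}$ and $\dot z\ne0$ for some $z\in Z$. Here dots denote derivatives at $\tau=0$. Call this point $b_1$, and write $Z=Z_1\sqcup\{b_1,\dots,b_T\}$.

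Put $v_z(\tau)=\phi_\tau(\delta_{z(\tau)})\in U_{z(\tau)}(M(Z))$, and let $u_z(\tau)$ be its image in $R_0$. By (\ref{relation}),
$$\sum_{z\in Z}\ev(z(\tau),u_z(\tau))=0.$$
We differentiate this identity. For $z\in Z_1$, the derivative of the corresponding term lies in $\Theta$. For $z=b_i$ we have $u_z(0)=0$. Hence $\dot u_z\in U_z(R)$ by (\ref{eqU}), and the derivative of the term is $\ev(z,\dot u_z)$. Therefore $\sum_i\ev(b_i,\dot u_{b_i})\in\Theta$.

Let $v'$ be the image of $\dot v_{b_1}$ in $M(Z\setminus\{b_1\})_0$. Since $v_{b_1}(0)$ maps to zero there, the same argument gives $v'\in U_{b_1}(M(Z\setminus\{b_1\}))$. By proposition \ref{minors}, $v'$ and $\dot u_{b_1}$ are the same section of $\mathcal{S}_{b_1}$, and this section vanishes at $b_2,\dots,b_T$. By $(*)$ it is zero. So $\dot v_{b_1}\in\C\delta_{b_1}$.

Finally, differentiate the equations (\ref{eqU}) satisfied by $v_{b_1}(\tau)$ in $M(Z)$. This gives
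$$x_i(\dot b_1)\,x_0\delta_{b_1}=(x_i-x_i(b_1)x_0)\,\dot v_{b_1}=0\qquad(1\le i\le n).$$
The element $x_0\delta_{b_1}$ of $M(Z)_1$ is nonzero, because $Z\setminus\{b_1\}$ is admissible. Hence $\dot b_1=0$, a contradiction.
\end{proof}

\end{document}
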